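\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ncl}{ncl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Twists and the Kernel of the Burau Representation at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dlugie gave a formula for the kernel of the $n$-strand Burau representation at $t=-q$, with $q$ a primitive $d$-th root of unity, for nineteen pairs $(n,d)$. We show that his list is sharp. For $n\ge4$ and $d\geq3$ the formula holds for four further pairs, of spherical or Euclidean type, and fails for every other pair, with the possible exception of the family $n=4$, $d=27,45,63,\dots$, which we leave open. On four strands the failure comes from explicit new relations that do not follow from any relations on powers of twists. We also compute the kernel for $(n,d)=(8,4),(11,3),(12,3)$, and we decide Squier's conjecture for all $n$ and $d$.
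\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the reduced Burau representation
$$\beta_n:B_n\to\GL_{n-1}(\Z[t^{\pm}])$$
with its variable specialized to a root of unity. Let $q$ be a primitive $d$-th root of unity, set $t=-q$, and write $K(n,d)$ for the kernel of the specialization. By Galois conjugation it depends only on $n$ and $d$.

Some elements of the kernel are easy to see. Suppose $d\ge3$. Let $N$ be the order of $t$, so that $N$ is $2d$, $d/2$ or $d$ according as $d$ is odd, $2$ mod $4$ or $0$ mod $4$. Let
$$j_k=N/\gcd(k,N)$$
be the order of $t^k$. Write $\sigma$ for a half-twist generator and $\tau_k=(\sigma_1\cdots\sigma_{k-1})^k$ for the full twist on $k$ strands. The image of $\sigma$ has order $d$, and that of $\tau_n$ has order $j_n$. For $1<k<n$ the image of $\tau_k$ has order $j_k$ if $t^k\ne1$, and infinite order otherwise. With $\ncl$ denoting normal closure in $B_n$, put
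\begin{align*}
D(n,d)&=\ncl\big(\sigma^d,\tau_{n-1}^{j_{n-1}}\big)\cdot\langle\tau_n^{j_n}\rangle,\\
T(n,d)&=\ncl\big(\sigma^d,\tau_3^{j_3},\dots,\tau_{n-1}^{j_{n-1}}\big)\cdot\langle\tau_n^{j_n}\rangle,
\end{align*}
omitting each $\tau_k$ with $k<n$ and $t^k=1$. Then $D(n,d)\le T(n,d)\le K(n,d)$. The group $T(n,d)$ is generated by all the powers of half twists and Dehn twists that lie in the kernel.

Using Thurston's moduli spaces of polyhedra \cite{Thu}, Dlugie \cite{Dlu} proved that $K(n,d)=D(n,d)$ for the following nineteen pairs.\footnote{As in his proof, the exponent of $\tau_n$ is the order of $t^n$. For $(4,8)$ this is $2$, although the table in the arXiv version prints $4$.}
\begin{equation}\label{eq:list}
\begin{array}{c||c|c|c|c|c}
n&4&5&6&7&8,9,10\\ \hline
d&5,6,7,8,9,10,12,18&4,5,6,8&4,5&3,4&3
\end{array}
\end{equation}
His method needs the completed moduli space to be an orbifold, and it gives no information otherwise. Our main theorem determines the range of the formula, up to one family.

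\begin{theorem}[The range of the formula]\label{thm:main}
Let $n\ge4$ and $d\ge3$. If $n=4$, assume that $d$ is not one of $27,45,63,\dots$, the odd multiples of $9$ greater than $9$. Then $K(n,d)=D(n,d)$ if and only if $(n,d)$ appears in \eqref{eq:list} or is one of $(4,3)$, $(5,3)$, $(4,4)$, $(6,3)$.
\end{theorem}

We have not been able to decide the excluded family; see Section~\ref{sec:future}. On four strands $D=T$, so the formula can fail only through a relation of a new kind. We exhibit such relations.

\begin{theorem}[New relations on four strands]\label{thm:four}
Let $d\ge11$. Suppose that $d\neq12,18$ and that $d$ is not an odd multiple of $9$. Then there is an explicit word in $\sigma_3$ and $\tau_3$ that has finite order in $B_4/K(4,d)$ and infinite order in $B_4/T(4,d)$. In particular, $K(4,d)$ is not generated by powers of twists.
\end{theorem}

For example, $(\sigma_3^6\tau_3^4)^{11}$ lies in $K(4,11)$ but not in $T(4,11)$. On more strands, adding the missing twists sometimes repairs the formula.

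\begin{theorem}[New kernels]\label{thm:new}
We have $K(n,3)=T(n,3)$ for $n\le12$, and $K(n,4)=T(n,4)$ for $n\le8$. Moreover,
$$K(11,3)=\ncl(\sigma^3,\tau_9^2,\tau_{10}^3)\cdot\langle\tau_{11}^6\rangle.$$
\end{theorem}

The pairs $(8,4)$, $(11,3)$ and $(12,3)$ are the new cases. The pair $(11,3)$ is singled out in \cite[Section 5]{Dlu} as one where the orbifold method breaks down.

Squier \cite[(C1)]{Squ} conjectured that $K(n,d)=\ncl(\sigma^d)$ always, and Dlugie asked when this is correct as stated. One of our tools gives a complete answer.

\begin{theorem}[Squier's conjecture]\label{thm:squier}
For $n,d\ge2$, we have $K(n,d)=\ncl(\sigma^d)$ if and only if $1/n+1/d>1/2$.
\end{theorem}

\subsection*{Some history and context}
Coxeter \cite{Cox} showed that $B_n/\ncl(\sigma^d)$ is finite exactly when $1/n+1/d>1/2$. It is then the unitary reflection group generated by the Burau matrices (see also \cite{BMR}), which is the ``if'' direction of Theorem~\ref{thm:squier}. For three strands the kernels are described in \cite{FK,Dlu}; see also \cite{DS}. At $t=-1$, Brendle, Margalit and Putman \cite{BMP} proved that the kernel is generated by powers of twists for all $n$.

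Funar and Kohno \cite{FK} disproved Squier's conjecture for each $n\ge5$ and all but finitely many even $d$, by using a nontrivial braid in the kernel of the unspecialized representation. According to a recent preprint of Bharathram, Birman and Brendle \cite{BBB}, there is no such braid on four strands. The relations in Theorem~\ref{thm:four} depend on $d$, and we do not use \cite{BBB}.

Several of our tools have precedents. Looking for short words of finite order by means of trigonometric identities is familiar from complex hyperbolic triangle groups \cite{Par}. The rotation numbers of Section~\ref{sec:rot} are a form of the signature invariants of Gambaudo and Ghys \cite{GG} and of the quasi-homomorphisms used by Funar and Pitsch \cite{FP}. Temperley--Lieb representations were applied to quotients by powers of half twists in \cite{Mas}.

\subsection*{Organization of the paper}
\begin{itemize}
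\item Section~\ref{sec:prelim} collects facts about twists and about $2\times2$ matrices.
\item Section~\ref{sec:new} proves Theorem~\ref{thm:new}.
\item Section~\ref{sec:four} proves Theorem~\ref{thm:four}.
\item Section~\ref{sec:rot} constructs rotation numbers and proves Theorem~\ref{thm:squier}.
\item Section~\ref{sec:five} treats $n\ge5$ and completes the proof of Theorem~\ref{thm:main}.
\item Section~\ref{sec:future} lists the questions that remain.
\end{itemize}

\section{Twists and Traces}\label{sec:prelim}

Here we recall the description of the Burau representation by reflections, and we record the trace identities behind the new relations.

Let $t=e^{2\pi i\mu}\ne\pm1$ and $q=-t$. After rescaling the standard basis, $\beta_n$ acts on a space $V_n$ with basis $\alpha_1,\dots,\alpha_{n-1}$ by
$$\sigma_i(v)=v+(q-1)\langle v,\alpha_i\rangle\alpha_i.$$
Here $\langle\ ,\ \rangle$ is Squier's invariant Hermitian form \cite{Squ}, given by $\langle\alpha_i,\alpha_i\rangle=1$, $\langle\alpha_i,\alpha_{i+1}\rangle=-1/(2\cos\pi\mu)$, and $\langle\alpha_i,\alpha_l\rangle=0$ for $|i-l|\ge2$. Let $U_k$ be the span of $\alpha_1,\dots,\alpha_{k-1}$. Its Gram matrix has eigenvalues
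\begin{equation}\label{eq:gram}
1-\frac{\cos(\pi h/k)}{\cos\pi\mu},\qquad h=1,\dots,k-1,
\end{equation}
with eigenvectors $(\sin(\pi hl/k))_l$. The next lemma is standard. It follows from \eqref{eq:gram} and from the matrix of a full twist, which is recorded in \cite[Section 5]{Dlu}.

\begin{lemma}\label{lem:twist}
Let $2\le k\le n$. The twist $\tau_k$ acts on $U_k$ as the scalar $t^k$. If $t^k\ne1$, then $V_n=U_k\oplus U_k^\perp$, and $B_k$ acts irreducibly on $U_k$ and trivially on $U_k^\perp$. If $t^k=1$, then $U_k$ is degenerate, and if also $k<n$, then $\tau_k$ acts on $V_n$ as a nontrivial unipotent.
\end{lemma}

We will use the lantern relation in the form
\begin{equation}\label{eq:lantern}
(\sigma_{k-1}\tau_{k-1})^2=\tau_k\tau_{k-2}.
\end{equation}

For $g\in\GL_2(\C)$ put $h(g)=\tr g/(2\sqrt{\det g})$, which is defined up to sign. If $|h(g)|>1$, then $g$ has infinite order in $\PGL_2(\C)$. By Cayley--Hamilton, $\tr g=0$ whenever $g^2=-(\det g)I$.

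\begin{lemma}\label{lem:trace}
Let $A,B\in\GL_2(\C)$ have eigenvalues $(X_0,1)$ and $(Y_0,1)$, where $X_0=e^{2i\phi_0}\ne1$ and $Y_0=e^{2i\psi_0}\ne1$. Suppose $\tr(AB)=0$, and put $\kappa=\cot\phi_0\cot\psi_0$.
\begin{enumerate}
\item[(a)] With $X=X_0^x$ and $Y=Y_0^y$,
$$\tr(A^xB^y)=X+Y+\tfrac12(\kappa+1)(X-1)(Y-1).$$
\item[(b)] With $\phi_i=x_i\phi_0$ and $\psi=y\psi_0$,
\begin{align*}
h(A^{x_1}B^yA^{x_2}B^y)={}&\cos(\phi_1+\phi_2)\cos2\psi-\kappa\sin(\phi_1+\phi_2)\sin2\psi\\
&+2(\kappa^2-1)\sin\phi_1\sin\phi_2\sin^2\psi.
\end{align*}
\item[(c)] Suppose $X_0=e^{\pm2\pi i/m}$ and $Y_0=e^{\pm2\pi i/m'}$ with $m\ge5$ and $m'\ge4$. If $x\not\equiv0,\pm1$ mod $m$ and $y\not\equiv0,\pm1$ mod $m'$, then $A^xB^y$ has infinite order in $\PGL_2(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are traceless involutions $E,F$ such that
$$A^x=e^{ix\phi_0}(\cos x\phi_0+iE\sin x\phi_0),\qquad B^y=e^{iy\psi_0}(\cos y\psi_0+iF\sin y\psi_0).$$
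The hypothesis $\tr(AB)=0$ says that $\tr(EF)=2\kappa$. Hence $\tr(EFEF)=2(2\kappa^2-1)$, and expanding gives (a) and (b). It also gives
$$h(A^xB^y)=\cos x\phi_0\cos y\psi_0-\kappa\sin x\phi_0\sin y\psi_0.$$
For (c), put $c=\cos(2\pi/m)>0$ and $c'=\cos(2\pi/m')\ge0$. Then $|\cos x\phi_0|\le c$ and $|\sin x\phi_0\cot\phi_0|\ge\sin(2\pi/m)\cot(\pi/m)=1+c$, and likewise for $y$. So $|h(A^xB^y)|\ge(1+c)(1+c')-cc'>1$.
\end{proof}

\section{New Kernels}\label{sec:new}

In this section we prove Theorem~\ref{thm:new}. For eleven strands we show that a power of a twist can stand in for a half twist that is missing from $B_{11}$. When $N$ divides $n$ we use the Birman exact sequence.

\begin{proposition}\label{prop:eleven}
$K(11,3)=\ncl(\sigma^3,\tau_9^2,\tau_{10}^3)\cdot\langle\tau_{11}^6\rangle$.
\end{proposition}

\begin{proof}
Here $N=6$, and the right side lies in $K(11,3)$ by Lemma~\ref{lem:twist}.

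Let $M=\Mod(S_{0,12})$. Thurston's moduli space for twelve equal curvatures completes to an orbifold, and its monodromy $\rho:M\to\operatorname{PU}(1,9)$ has kernel $\ncl_M(\sigma^3)$ \cite{Thu}, \cite[Section 4]{Dlu}. The composite of $B_{11}\to M$ with $\rho$ is the projectivized Burau representation \cite[Corollary 1.2]{Dlu}. So $K(11,3)$ has trivial image in $M/\ncl(\sigma^3)$.

Let $Q=B_{11}/\ncl(\sigma^3,\tau_9^2,\tau_{10}^3,\tau_{11})$. In $Q$ put $a=\sigma_{10}$, $b=\tau_{10}$ and $z=\tau_9$. We claim that $\sigma_i\mapsto\sigma_i$ for $i\le10$ and $\sigma_{11}\mapsto b^{-1}$ define a homomorphism $M/\ncl(\sigma^3)\to Q$.

The element $b$ commutes with $\sigma_1,\dots,\sigma_9$, and $b^3=1$. By \eqref{eq:lantern} we have $(ab)^2=z$, so $b^{-1}=z^{-1}aba$. Since $z$ commutes with $a$ and $b$,
$$b^{-1}ab^{-1}=z^{-2}aba^3ba=ab^2a=ab^{-1}a.$$
So the braid relations hold. The group $M$ is the quotient of $B_{12}$ by the relations $J=1$ and $\tau_{12}=\tau_{11}J=1$, where
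$$J=\sigma_{11}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{11}=\sigma_{11}\tau_{11}\tau_{10}^{-1}\sigma_{11}.$$
The image of $J$ is $b^{-3}=1$, and the claim follows.

The composite $B_{11}\to M/\ncl(\sigma^3)\to Q$ is the quotient map, so $K(11,3)$ has trivial image in $Q$. Finally, $\tau_{11}^e\in K(11,3)$ only when $6\mid e$.
\end{proof}

\begin{proposition}\label{prop:birman}
Let $d\in\{3,4\}$ and let $n$ be a multiple of $N$. If $K(n-1,d)=T(n-1,d)$, then $K(n,d)=T(n,d)$.
\end{proposition}

\begin{proof}
Here $N$ is $6$ or $4$, and $\Z[t]$ is a principal ideal domain with unit group $\langle t\rangle$. Let $G=B_n/T(n,d)$. Since $\tau_n=1$ in $G$, this is a quotient of the mapping class group of an $n$-punctured sphere with one extra marked point. Let $\Pi\le G$ be the image of the point-pushing subgroup
$$\pi_1(S_{0,n})=\langle x_1,\dots,x_n\mid x_1\cdots x_n\rangle$$
\cite[Section 4.2]{FM}. It is the normal closure of $\tau_{n-1}$, and the $x_i$ are all conjugate to the same one of $\tau_{n-1}^{\pm1}$.

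\emph{Step 1: the structure of $\Pi$.} Pushing along a simple loop that encloses $k$ punctures gives the quotient of two commuting twists, conjugate to $\tau_k$ and $\tau_{n-k}$. As $j_k=j_{n-k}$, such a loop has order dividing $j_k$ in $G$ when $0<k<N$.

Take $x=x_1$, $y=x_i=gx$ and $z=x_l=hx$ with $1<i<l$. Write $g_k=x^kgx^{-k}$ and $h_k=x^khx^{-k}$. The loops $xy$, $xz$, $yz$ and $(xyx^{-1})z$ are simple and enclose two punctures. The loop $xyz$ is simple and encloses three.

Suppose $d=4$, so $x^4=1$. The relation $(xy)^2=1$ gives $g_2=g_0^{-1}$, and then $y^4=1$ gives $[g_0,g_1]=1$. The same holds for $h$. The relation $(yz)^2=1$ reads $g_0h_1g_2h_3=1$, so $[g_0,h_1]=1$. Replacing $y$ by $xyx^{-1}$ gives $[g_1,h_1]=1$.

Suppose $d=3$, so $x^6=1$. Some half twist acts on the pair $(x,y)$ by $(x,y)\mapsto(xyx^{-1},x)$. Its cube is trivial in $G$, so $xyx=yxy$, that is, $g_1=g_0g_2$. The relation $(xy)^3=1$ gives $g_0g_2g_4=1$, so $g_3=g_0^{-1}$. Now $g_0^{-1}g_1=g_2=g_1g_3$, so $[g_0,g_1]=1$. The same holds for $h$. The relation $(xyz)^2=1$ reads $g_1h_2g_4h_5=1$, so $[g_1,h_2]=1$ and $[g_0,h_1]=1$. Therefore
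$$1=(yz)^3=g_0h_1g_2h_3g_4h_5=h_1g_1h_0^{-1}g_1^{-1}h_5.$$
Since $h_5h_1=h_0$, we obtain $[g_1,h_0]=1$.

In both cases it follows that all the $g_k$ and $h_k$ commute. So the $x$-conjugates of the elements $x_ix^{-1}$ generate an abelian group $L$, and $\Pi=L\langle x\rangle$. The relations above make $L$ a $\Z[t]$-module, with $t$ acting as conjugation by $x$. The relation $x_1\cdots x_n=1$ eliminates one of its $n-1$ generators. So $L$ is generated as an abelian group by $2(n-2)$ elements.

\emph{Step 2: $\Pi$ acts faithfully on $V_n$.} By Lemma~\ref{lem:twist}, $V_n=U_{n-1}\oplus R$, where the line $R$ is the radical of the form. Each $x_i$ acts trivially on $R$ and by the same scalar $t^{\pm1}$ on $V_n/R$. So the kernel of the action of $\Pi$ lies in $L$, and $L$ acts through $\operatorname{Hom}(V_n/R,R)\cong\C^{n-2}$.

The image of $L$ is nonzero. Otherwise the image of $\tau_{n-1}$ would be central, and $\sigma_{n-1}$ would preserve its eigenspace $U_{n-1}$. Since $V_n/R$ is irreducible, the image of $L$ spans $\C^{n-2}$. It is stable under multiplication by $t$, so it has rank at least $2(n-2)$. By Step 1, $L$ injects.

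\emph{Step 3: the image of $K(n,d)$ lies in $\Pi$.} If $d=3$, then $\sigma_{n-1}=\sigma_{n-1}^{-2}=\tau_{n-2}^{-1}$ in $G/\Pi$ by \eqref{eq:lantern}, so $B_{n-1}$ surjects onto $G/\Pi$. If $d=4$, reduction modulo $1-t$ gives a faithful representation of the symmetric group over $\mathbb F_2$, so $K(n,4)$ consists of pure braids. The pure braid group on $n-1$ strands surjects onto the pure mapping class group of $S_{0,n}$.

In either case an element of $K(n,d)$ is equal in $G$ to a product $pb$, with $p\in\Pi$ and $b\in B_{n-1}$. Then $b$ acts on $V_n/R\cong U_{n-1}$ by a power of $t$, and $\tau_{n-1}$ acts there by $t^{-1}$. So
$$b\in K(n-1,d)\langle\tau_{n-1}\rangle=T(n-1,d)\langle\tau_{n-1}\rangle,$$
and this group maps into $\Pi$. Steps 2 and 3 together prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
For $d=3$, use Coxeter's theorem for $n\le5$, the list \eqref{eq:list} for $7\le n\le10$, Proposition~\ref{prop:eleven} for $n=11$, and Proposition~\ref{prop:birman} for $n=6,12$. For $d=4$, use Coxeter's theorem for $n\le3$, the list \eqref{eq:list} for $5\le n\le7$, and Proposition~\ref{prop:birman} for $n=4,8$.
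\end{proof}

\section{New Relations on Four Strands}\label{sec:four}

The braids $\sigma_3$ and $\tau_3$ commute with $\sigma_1$, so they act on its eigenspaces in any representation. In the Burau representation they generate a triangle group whose angles satisfy unexpected identities. In a suitable Lawrence--Krammer representation they generate a Fuchsian triangle group, where these identities fail.

Let $d$ be as in Theorem~\ref{thm:four}. Put $\theta=\pi/d$, $q=e^{2i\theta}$, $s=q+q^{-1}$ and $j=j_3$. Since $d\nmid18$, we have $j\ge4$.

\subsection{The relations}
Consider the plane $\alpha_1^\perp\subset V_4$. On it $A=\sigma_3$ has eigenvalues $(q,1)$, and $B=t^{-3}\tau_3$ has eigenvalues $(Y_0,1)$ with $Y_0=-q^{-3}$. By \eqref{eq:lantern}, $(\sigma_3\tau_3)^2=\tau_4\sigma_1^2$ acts on the plane as $t^4$, while $\sigma_3\tau_3$ has determinant $-t^4$. So $\tr(AB)=0$, and Lemma~\ref{lem:trace} applies with
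$$\kappa=\cot\theta\tan3\theta=\frac{s+1}{s-1}.$$
Part (a) becomes
\begin{equation}\label{eq:tr}
(s-1)\tr(A^xB^y)=s(1+XY)-(X+Y),\qquad X=q^x,\quad Y=Y_0^y.
\end{equation}

If $9\nmid d$, let $w=\sigma_3^x\tau_3^y$, where $x$ and $y$ are chosen according to the following table. In the last row, $\eta$ is the primitive sixth root of unity for which $\eta q$ has order prime to $3$.
$$
\begin{array}{l|c|c|c}
d&X&Y&\text{eigenvalues of }A^xB^y\\ \hline
\text{odd, }3\nmid d&q^6&q^{-1}&q^2,\ q^3\\
\text{even, }3\nmid d&-q^3&q^{-2}&q^2,\ -q^{-1}\\
3\mid d,\ 9\nmid d&\eta^{-2}q^2&(\eta q)^{-1}&\eta^2q,\ \eta
\end{array}
$$
In each row $X\in\langle q\rangle$ and $Y\in\langle Y_0\rangle$, so $x$ and $y$ exist. For the last row, note that $Y_0=(\eta q)^{-3}$. The listed eigenvalues have product $XY$, and their sum satisfies \eqref{eq:tr}. They are distinct roots of unity.

If $9\mid d$, then $d$ is even, $d\ge36$ and $3\mid j$. In this case let
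$$w=\sigma_3^{d/6+1}\,\tau_3^y\,\sigma_3^{d/6-1}\,\tau_3^y,$$
where $y=\pm j/3$ is chosen so that $Y_0^y=e^{2\pi i/3}$. Apply Lemma~\ref{lem:trace}(b) with $\phi_1,\phi_2=\pi/6\pm\theta$ and $\psi=\pi/3$. Since $\sin\phi_1\sin\phi_2=(s-1)/4$ and $\kappa^2-1=4s/(s-1)^2$, we find
$$h(w)=-\frac14-\frac{3(s+1)}{4(s-1)}+\frac{3s}{2(s-1)}=\frac12.$$
So the eigenvalues of $w$ on the plane are again distinct roots of unity.

In every case $w$ multiplies $\alpha_1$ by a root of unity. Thus $w$ has finite order in $B_4/K(4,d)$.

\begin{example}
For $d=11$ we have $x=6$ and $y=4$. The Burau matrix of $\sigma_3^6\tau_3^4$ has eigenvalues $q,q^3,q^4$, and so it has order $11$.
\end{example}

\subsection{Detecting the relations}
We use the Lawrence--Krammer representation in Krammer's form \cite[Section 3]{Kra}, renaming his parameters $(q,t)$ as $(t,u)$. It has a basis $x_{ab}$, $1\le a<b\le n$. The generator $\sigma_k$ multiplies $x_{k,k+1}$ by $t^2u$ and fixes $x_{l,l+1}$ for $|l-k|\ge2$. Modulo $x_{k,k+1}$ it acts by
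\begin{align*}
x_{ak}&\mapsto(1-t)x_{ak}+tx_{a,k+1},& x_{a,k+1}&\mapsto x_{ak}&&(a<k),\\
x_{k+1,b}&\mapsto x_{kb}+(1-t)x_{k+1,b},& x_{kb}&\mapsto tx_{k+1,b}&&(b>k+1),
\end{align*}
and it fixes the other basis vectors. The span of the $x_{ab}$ with $b\le k$ is invariant under $B_k$, and $\tau_k$ acts on it as $t^{2k}u^2$. As a $B_k$-module, the quotient is a sum of unreduced Burau representations and trivial ones. Consequently:
\begin{enumerate}
\item[(L1)] If $t^2u\notin\{1,q\}$, then $\sigma$ is diagonalizable, with eigenvalues among $1,q,t^2u$.
\item[(L2)] If $t^k\ne1$ and $t^{2k}u^2\notin\{1,t^k\}$, then $\tau_k$ is diagonalizable, with eigenvalues among $1,t^k,t^{2k}u^2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $Y_1=e^{-2\pi i/j}$. We first find a $d$-th root of unity $u$ with $t^3u^2=Y_1$. Both $Y_1$ and $t^3$ generate the group of $j$-th roots of unity, so their quotient is a square in that group. If $d$ is even, then $j\mid d$, and we are done. If $d$ is odd, then $j\mid2d$, so the quotient is a $d$-th root of unity, and every $d$-th root of unity is the square of another.

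Since $d\ge11$ and $j\ge4$, comparing arguments shows that $Y_1\notin\{1,\,-q,\,-q^{-1},\,t^{-3}\}$. As $(t^2u)^2=-qY_1$ and $t^6u^2=t^3Y_1$, the hypotheses of (L1) and of (L2) for $k=3$ hold. So $\sigma^d$ and $\tau_3^j$ act trivially in the Lawrence--Krammer representation of $B_4$, and $T(4,d)$ acts by scalars.

Let $P$ be the $q$-eigenspace of $\sigma_1$. The span of $x_{12}$ and $x_{34}$ is invariant under $\sigma_1$ and $\sigma_3$ and meets $P$ trivially. On the quotient, these generators act on the two factors of a tensor product, each with eigenvalues $(q,1)$. So $P$ is a plane, on which $\sigma_3$ has eigenvalues $(q,1)$.

The plane $P$ has one line in the span of $x_{12},x_{13},x_{23}$, and it maps onto a line in the Burau quotient. So $\tau_3$ has eigenvalues $(t^6u^2,t^3)$ on $P$. Finally, $(\sigma_3\tau_3)^2=\tau_4\sigma_1^2$ acts on $P$ as $t^{10}u^2$, which is minus the determinant of $\sigma_3\tau_3$. Therefore Lemma~\ref{lem:trace} applies on $P$ to $\sigma_3$ and $t^{-3}\tau_3$, with the eigenvalues $e^{2\pi i/d}$ and $e^{-2\pi i/j}$.

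Suppose $9\nmid d$. In each row of the table, $X\in\{1,q^{\pm1}\}$ or $Y\in\{1,Y_0^{\pm1}\}$ would force $d\le10$ or $d=12$. So $x\not\equiv0,\pm1$ mod $d$ and $y\not\equiv0,\pm1$ mod $j$. By Lemma~\ref{lem:trace}(c), $w$ has infinite order in $\PGL(P)$.

Suppose $9\mid d$. Now $|\kappa|=\cot(\pi/d)\cot(\pi/j)\ge\cot(\pi/36)>11$. Also $\sin(\pi/6\pm\pi/d)>0.4$ and $\sin^2\psi=3/4$. Lemma~\ref{lem:trace}(b) gives
$$|h(w)|\ge0.24(\kappa^2-1)-|\kappa|-1>1.$$
In both cases $w$ has infinite order in $B_4/T(4,d)$.
\end{proof}

The same representation shows that twists do not suffice on more strands once $d$ is large. The argument adapts that of Funar and Kohno \cite{FK}, whose results cover even $d$.

\begin{proposition}\label{prop:large}
For each $n\ge5$, we have $K(n,d)\ne T(n,d)$ for all but finitely many $d$.
\end{proposition}

\begin{proof}
By \cite{Big} there is a nontrivial braid $b$ in the kernel of the unspecialized $\beta_n$. The Lawrence--Krammer representation is faithful \cite{Big2,Kra}, so some entry $F(t,u)$ of $b-I$ in that representation is a nonzero Laurent polynomial. For large $d$ we have $N>n$, and we may choose the primitive root $q$ so that $F(t,\cdot)\ne0$.

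The integer $m=N/\gcd(N,n!)$ divides $d$ and every $j_k$ with $k\le n$, and it tends to infinity with $d$. So for large $d$ some $m$-th root of unity $u$ satisfies $F(t,u)\ne0$ along with the hypotheses of (L1) and of (L2) for all $k\le n$. Then $T(n,d)$ acts trivially and $b$ does not.
\end{proof}

\section{Rotation Numbers}\label{sec:rot}

In this section we construct integer-valued homomorphisms on the kernel and evaluate them on twists. Put
$$f_k(\mu)=\sum_{h\ge1}\max(k\mu-h,0).$$

\begin{lemma}\label{lem:rot}
Let $t=e^{2\pi i\mu}$ be a root of unity with $0<\mu<1/2$ and $t^m\ne1$. There is a homomorphism $\nu$ from the kernel of $\beta_m$ at $t$ to $\Z$, invariant under conjugation by $B_m$, such that
\begin{enumerate}
\item[(a)] $\nu(\sigma^e)=0$ whenever $(-t)^e=1$;
\item[(b)] $\nu(\tau_k^M)=Mf_k(\mu)$ whenever $k\le m$, $t^k\ne1$ and $t^{kM}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
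Let $\theta=\pi(1/2-\mu)$, so that $q=e^{-2i\theta}$ and $\cos\pi\mu=\sin\theta$. Let $\mathcal U$ be the unitary group of the nondegenerate space $V_m$. The path of reflections
$$R_l(\phi)v=v+(e^{-2i\phi}-1)\langle v,\alpha_l\rangle\alpha_l,\qquad0\le\phi\le\theta,$$
lifts $\beta_m(\sigma_l)$ to the universal cover of $\mathcal U$. An element of $\mathcal U$ that carries the line of $\alpha_l$ to the line of $\alpha_{l'}$ conjugates one path to the other. Hence the lifts satisfy the braid relations.

We obtain a conjugation-invariant homomorphism from the kernel to $\pi_1(\mathcal U)$. The group $\mathcal U$ retracts onto the product of the unitary groups of a positive and a negative definite subspace. Let $\nu$ be the winding number of the determinant on the negative factor. Since $\alpha_1$ is a positive vector, (a) holds.

For (b), note that $\tau_k^M$ lifts to the loop $C(\phi)^{kM}$, where $C=R_1\cdots R_{k-1}$. This loop acts trivially on $U_k^\perp$. Put $x=e^{-2i\phi}$. A vector $\sum c_l\alpha_l\in U_k$ is an eigenvector of $C(\phi)$ with eigenvalue $\lambda$ exactly when
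$$(\lambda-x)c_l=-\frac{x-1}{2\sin\theta}\,(c_{l-1}+\lambda c_{l+1}),\qquad c_0=c_k=0.$$
For $h=1,\dots,k-1$ this has the solution $\lambda=e^{-2i\psi_h}$, $c_l=e^{il\psi_h}\sin(\pi hl/k)$, where
$$\psi_h(\phi)=\phi-\arcsin\Big(\frac{\sin\phi}{\sin\theta}\cos\frac{\pi h}k\Big).$$

For $\phi>0$ these eigenvalues are distinct and of modulus one. So the eigenvectors form an orthogonal basis of $U_k$, and this basis varies continuously for $0\le\phi\le\theta$. As $U_k$ is nondegenerate, the norm of each basis vector keeps its sign. By \eqref{eq:gram} at $\phi=0$, the $h$-th vector is negative exactly when $h<k\mu$.

Thus our loop is conjugate, by a path in $\mathcal U$, to a loop of diagonal matrices, and so it is homotopic to that loop. Since $\psi_h$ runs from $0$ to $\pi(h/k-\mu)$, the $h$-th diagonal entry winds $M(k\mu-h)$ times. Summing over $h<k\mu$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squier}]
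If $1/n+1/d>1/2$, the equality is Coxeter's theorem. Otherwise $\mu=1/2-1/d\ge1/n$, and $t=e^{2\pi i\mu}$ is minus a primitive $d$-th root of unity.

If $t^n=1$, then $\tau_n\in K(n,d)$. But $\tau_n\notin\ncl(\sigma^d)$, because it acts nontrivially on $V_{n+1}$. If $t^n\ne1$, then $n\mu>1$. Lemma~\ref{lem:rot} then gives a homomorphism on $K(n,d)$ that vanishes on $\ncl(\sigma^d)$ and is positive on $\tau_n^{j_n}$.
\end{proof}

\section{Five or More Strands}\label{sec:five}

Throughout this section we assume that $n\ge5$ and $K(n,d)=D(n,d)$. We show that $(n,d)$ is one of the pairs in Theorem~\ref{thm:main}. In terms of $N$, those pairs are
\begin{equation}\label{eq:good}
\begin{array}{c||c|c|c|c|c}
N&3&4&6&8&10\\ \hline
n&5&5,6,7&5,\dots,10&5&5,6
\end{array}
\end{equation}
Rotation numbers exclude all but fourteen values of $N$. Temperley--Lieb modules then leave finitely many pairs, which we treat directly.

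\subsection{Most values of $N$}
For an integer $a$ with $0<a<N/2$, put $t_a=e^{2\pi ia/N}$. Call $a$ \emph{admissible} if $(-t_a)^d=1$, and either $t_a^{n-1}\ne1$ or $t^{n-1}=1$. Every $a$ prime to $N$ is admissible. Define
$$v_k(a)=j_kf_k(a/N)=\frac1{\gcd(k,N)}\sum_{h\ge1}\max(ka-hN,0).$$

\begin{lemma}\label{lem:span}
Let $3\le k<n$ and $t^k\ne1$.
\begin{enumerate}
\item[(a)] We have $t_a^k\ne1$ for every admissible $a$.
\item[(b)] There are integers $A,B$ such that $v_k(a)=Av_{n-1}(a)+Bv_n(a)$ for every admissible $a$. Here $A=0$ if $t^{n-1}=1$, and $B=0$ if $t_a^n=1$ for some admissible $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, $\tau_k^{j_k}=y\,\tau_n^{Bj_n}$, where $y$ is a product of conjugates of $\sigma^{\pm d}$ and $\tau_{n-1}^{\pm j_{n-1}}$. Let $A$ be the signed number of factors of the second kind.

If $a$ is admissible, then $D(n,d)$ lies in the kernel of $\beta_n$ at $t_a$. So $\tau_k$ has finite order there, and Lemma~\ref{lem:twist} gives (a).

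If $t_a^n\ne1$, apply Lemma~\ref{lem:rot} at $t_a$ with $m=n$. If $t_a^n=1$, then $\tau_k^{j_k}$ and $y$ act trivially on $V_{n+1}$ at $t_a$, while $\tau_n$ has infinite order there. So $B=0$, and we apply Lemma~\ref{lem:rot} with $m=n+1$.
\end{proof}

\begin{lemma}\label{lem:most}
The order $N$ belongs to
$$\mathcal E=\{3,4,5,6,7,8,9,10,12,14,15,16,18,20\}.$$
\end{lemma}

\begin{proof}
Suppose $N\notin\mathcal E$. We claim that there are integers $a_1<a_2<a_3$, prime to $N$, with
$$N/5<a_1<2N/5<a_3<N/2\qquad\text{and}\qquad a_2>N/4.$$
For $N<58$ this is checked by inspection. For example, $N=11,21,22,24,30$ admit the triples $(3,4,5)$, $(5,8,10)$, $(5,7,9)$, $(5,7,11)$, $(7,11,13)$.

For $N\ge58$ we use Ramanujan's theorem \cite{Ram}: the interval $(x/2,x]$ contains at least two primes if $x\ge11$, and at least four if $x\ge29$. At most one prime in each of $(N/5,2N/5]$ and $(N/4,N/2]$ divides $N$. So there is an integer prime to $N$ in $(N/5,2N/5)$, and there are three in $(N/4,N/2)$. Also $N(1/2-1/d)$ is prime to $N$, and it exceeds $2N/5$ because $d>10$. The claim follows.

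Now consider the point $p(\mu)=(f_3/f_5,\,f_4/f_5)$. It equals $(0,0)$ for $1/5<\mu\le1/4$. As $\mu$ increases from $1/4$ through $1/3$ and $2/5$ to $1/2$, it moves injectively along the segments joining
$$(0,0),\quad(0,\tfrac12),\quad(\tfrac15,\tfrac35),\quad(\tfrac14,\tfrac12).$$
These are three sides of a convex quadrilateral. The three points $p(a_i/N)$ are distinct and do not lie on a single side, so they are not collinear. Hence $v_3,v_4,v_5$ are linearly independent on $\{a_1,a_2,a_3\}$. This contradicts Lemma~\ref{lem:span}(b).
\end{proof}

\subsection{Temperley--Lieb modules}
We recall some standard facts from \cite{Jon,KL,RS}. Let $z^2=t$. The braid group maps to the Temperley--Lieb algebra with loop value $z+z^{-1}$ by $\sigma_i\mapsto1-ze_i$. The image of $\sigma$ is diagonalizable with eigenvalues among $1$ and $q$, so $\sigma^d\mapsto1$.

For $0\le r\le n/2$, let $W_{n,r}$ be the standard module spanned by link states with $r$ cups. Then $W_{n,1}\cong V_n$, and $\tau_n$ acts on $W_{n,r}$ as the scalar $t^{r(n+1-r)}$. Over $B_{n-1}$ there is an exact sequence
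$$0\to W_{n-1,r}\to W_{n,r}\to W_{n-1,r-1}\to0,$$
in which the first term is zero if $2r=n$. So $W_{k,r'}$ is a subquotient of $W_{n,r}$ over $B_k$ whenever $r'\le r$ and $k-r'\le n-r$.

Call $r$ \emph{suitable} if $2\le r\le n/2$ and one of the following holds:
$$t^{n-1}=1,\qquad 2r=n,\qquad\text{or}\qquad t^{n+1-2r}\in\langle t^{n-1}\rangle\setminus\{1\}.$$
If $r$ is suitable, then $D(n,d)$ acts on $W_{n,r}$ by scalars. Indeed, in the second case $\tau_{n-1}$ is scalar. In the third case it is diagonalizable, with two eigenvalues whose ratio is $t^{n+1-2r}$.

\begin{lemma}\label{lem:TL}
Let $r$ be suitable.
\begin{enumerate}
\item[(a)] If $k\ge4$ and $3\le\gcd(k,N)<N$, then $n-r<k-1$.
\item[(b)] We have $n-r<N+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $n-r\ge k-1$, then $W_{k,1}$ and $W_{k,2}$ are subquotients of $W_{n,r}$. The element $\tau_k^{j_k}\in K(n,d)$ acts on them by $1$ and $t^{-2j_k}$. These scalars differ because $2j_k<N$, a contradiction.

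(b) Let $k=N+1$, and suppose $n-r\ge k$. Then $W_{k+2,2}$ is a subquotient of $W_{n,r}$, and $\tau_k^N\in K(n,d)$ acts on it by a scalar. So $\tau_k$ is diagonalizable on $W_{k+2,2}$.

Now let $z$ vary. The Jones--Wenzl projector on the first $k$ strands acts on $W_{k+2,2}$ as
$$P_k=\frac{(\tau_k-t^k)(\tau_k-t^{2k-2})}{(1-t^k)(1-t^{2k-2})}.$$
At our root of unity, $t^k\ne1$ and $t^{2k-2}=1$. There the denominator has a simple zero, and the numerator vanishes because $\tau_k$ is diagonalizable. So the matrix of $P_k$ has no pole at this point.

Let $\xi$ be the link state with cups $(k,k+1)$ and $(k-1,k+2)$, and write $[m]=(z^m-z^{-m})/(z-z^{-1})$. Closing off the last strand of $P_m$ gives $([m+1]/[m])P_{m-1}$. Applying this twice, the standard bilinear form on link states gives
$$\langle\xi,P_k\xi\rangle=[k+1]/[k-1].$$
This has a pole, since $t^{k-1}=1$ and $t^{k+1}\ne1$, which is a contradiction.
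\end{proof}

For $N\in\mathcal E$, Lemma~\ref{lem:TL} gives the following bounds for every suitable $r$.
$$
\begin{array}{c||c|c|c|c|c}
N&3,4,5,6,7&8,12,16,20&10,15&9,18&14\\ \hline
\text{part used}&\text{(b)}&\text{(a), }k=4&\text{(a), }k=5&\text{(a), }k=6&\text{(a), }k=7\\ \hline
n-r\le&N&2&3&4&5
\end{array}
$$
To find a suitable $r$, let $g=\gcd(n-1,N)$.
\begin{itemize}
\item If $g\in\{1,2,N\}$, take $r=3$ when $N\mid n-3$, and $r=2$ otherwise.
\item If $2<g<N$ and $n$ is even, take $r=n/2$.
\item If $2<g<N$ and $n$ is odd, take $r=(n+1-g')/2$, where $g'=\operatorname{lcm}(2,g)$. This is suitable unless $g'=n-1$.
\end{itemize}
For $N\in\mathcal E$ and $n\ge16$, this always produces a suitable $r$, and $n-r\ge8$ violates the bound. Running through $5\le n\le15$, we are left with the pairs in \eqref{eq:good} and the following ones.
\begin{equation}\label{eq:left}
\begin{gathered}
\begin{array}{c||c|c|c|c|c}
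N&3&5&7&9&12\\ \hline
n&6&5,\dots,8&5,\dots,10&5,6,7&5,7
\end{array}\\[4pt]
\begin{array}{c||c|c|c|c|c}
N&14&15&16&18&20\\ \hline
n&5,\dots,8&5,6,7,11&5,9&5,6,7&5,11
\end{array}
\end{gathered}
\end{equation}

\subsection{The remaining pairs}

\begin{lemma}\label{lem:left}
No pair in \eqref{eq:left} with $N\ne14$ occurs.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:span}(a), with $t_a=e^{2\pi i/3}$ and $k=3$, excludes
$$(N,n)=(9,5),\ (9,6),\ (12,5),\ (15,5),\ (15,6),\ (15,11).$$
With $t_a=i$ and $k=4$, it excludes $(12,7)$ and $(20,11)$.

For $N=7$, the values of $v_3,v_4,v_8$ at $a=3,2,1$ form a nonsingular triangular matrix. For $N=16$, so do the values of $v_3,v_4,v_6$ at $a=7,5,3$. By Lemma~\ref{lem:span}(b), this excludes $N=7$ with $n\ge8$, and $N=16$ with $n=9$.

For the other pairs we list values at some admissible $a$. The vectors $v_k$ with $N\mid k$ are omitted, since their coefficients in Lemma~\ref{lem:span}(b) vanish.
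$$
\begin{array}{c|c|c|l}
N&n&a&\text{values}\\ \hline
3&6&1&v_4=1,\ v_5=2\\ \hline
5&5,6,7,8&(1,2)&v_3=(0,1),\ v_4=(0,3),\ v_6=(1,9),\\
&&&v_7=(2,13),\ v_8=(3,18)\\ \hline
7&5,6,7&(2,3)&v_3=(0,2),\ v_4=(1,5),\ v_5=(3,9),\ v_6=(5,15)\\ \hline
9&7&(2,4)&v_3=(0,1),\ v_6=(1,7),\ v_7=(5,30)\\ \hline
15&7&(3,4,7)&v_3=(0,0,2),\ v_6=(1,3,13),\ v_7=(6,13,57)\\ \hline
16&5&(5,6)&v_3=(0,2),\ v_4=(1,2),\ v_5=(9,14)\\ \hline
18&5,6,7&(5,7)&v_3=(0,1),\ v_4=(1,5),\ v_5=(7,17),\\
&&&v_6=(2,5),\ v_7=(17,44)\\ \hline
20&5&(7,9)&v_3=(1,7),\ v_4=(2,4),\ v_5=(3,6)
\end{array}
$$
For $(N,n)=(18,6)$, the integer $a=3$ is admissible and $t_3^6=1$, so $B=0$. In every case the first vector listed is not of the form $Av_{n-1}+Bv_n$ with the integers allowed by Lemma~\ref{lem:span}(b).
\end{proof}

For $N=14$, that is $d=7$, we use a relation like those of Section~\ref{sec:four}.

\begin{lemma}\label{lem:seven}
No pair with $d=7$ and $5\le n\le8$ occurs.
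\end{lemma}

\begin{proof}
Take $q=e^{2\pi i/7}$, so that $t^7=-1$ and $t^3=e^{-2\pi i/14}$. Let $\gamma=\sigma_2\sigma_1\sigma_3\sigma_2$ and $\delta=(\sigma_3\sigma_4)^3$. Conjugation by $\gamma$ exchanges $\sigma_1$ and $\sigma_3$, and $\delta$ commutes with both. Treating the first two pairs of strands as cables gives
$$\gamma^2=\tau_4\sigma_1^{-2}\sigma_3^{-2},\qquad(\gamma\delta)^2=\tau_5.$$
Let $w=\gamma^5\delta^3$.

First consider $V_5$. On the span of $\alpha_1$ and $\alpha_3$, the braid $\gamma$ exchanges the two lines and has square $t^2$, and $w$ has trace zero. The orthogonal complement is the plane fixed by $\sigma_1$ and $\sigma_3$. Since $\gamma$ has determinant $t^4$ on $V_5$ and fixes $U_4^\perp$, its eigenvalues on this plane are $(-t^2,1)$. Those of $\delta$ are $(t^3,1)$.

As $(\gamma\delta)^2=t^5$, the product $\gamma\delta$ has trace zero on the plane. Now $(-t^2)^5=t^3$ and $(t^3)^3=-t^2$, and the formula in Lemma~\ref{lem:trace}(a) is symmetric in $X$ and $Y$. So $w$ also has trace zero on the plane. Its determinants on both summands are roots of unity, so $w$ has finite order on $V_5$. By Lemma~\ref{lem:twist}, it has finite order on $V_n$.

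Next consider $W_{5,2}$. The subspace fixed by $\sigma_1$ and $\sigma_3$ is a plane, with one line from each of $W_{4,1}$ and $W_{4,2}$. On the first line $\gamma$ acts by $-t^2$, as above. On $W_{4,2}$ the generators $\sigma_1$ and $\sigma_3$ agree, so $\gamma=\tau_3\sigma_1^{-2}$ acts on the second line by $t^3$. The ratio of these eigenvalues is $q$.

The eigenvalues of $\delta$ lie in $\{1,t^3\}$. Since $(\gamma\delta)^2=t^8$, the determinant of $\gamma\delta$ on the plane is $\pm t^8$. This forces $\delta$ to have eigenvalues $(t^3,1)$, and the determinant to be $-t^8$. So $\gamma\delta$ has trace zero. Lemma~\ref{lem:trace}(c), with $m=7$ and $m'=14$, shows that no nontrivial power of $w$ is scalar on $W_{5,2}$.

Finally, $r=2$ is suitable for $n=5,6,7$, and $r=4$ is suitable for $n=8$. In each case $W_{5,2}$ is a subquotient of $W_{n,r}$. So some power of $w$ lies in $K(n,7)$ but not in $D(n,7)$.
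\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality holds for the pairs in \eqref{eq:list} by \cite{Dlu}, and for $(4,3)$ and $(5,3)$ by Coxeter's theorem. For $(4,4)$ and $(6,3)$ it follows from Theorem~\ref{thm:new}, because $T=D$ in these cases. For $(6,3)$ this last equality holds since $\tau_3^2$ and $\tau_4^3$ lie in $K(5,3)=\ncl(\sigma^3)$.

Conversely, for $n=4$ all other values of $d$ allowed in the statement are covered by Theorem~\ref{thm:four}. For $n\ge5$, Lemmas~\ref{lem:most} and~\ref{lem:TL} leave only the pairs in \eqref{eq:good} and \eqref{eq:left}. The latter are excluded by Lemmas~\ref{lem:left} and~\ref{lem:seven}.
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection*{Odd multiples of nine}
We do not know whether $K(4,d)=D(4,d)$ for $d=27,45,63,\dots$. Each relation in Section~\ref{sec:four} needs one of two things. Either the eigenvalue $-1$ occurs among the powers of $\sigma_3$, or some power of $-q^3$ has order divisible by the full power of $3$ in $d$. For odd multiples of $9$ neither is available. Since the formula does hold for $d=9$, it may hold throughout this family.

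\subsection*{The cases $d=3$ and $d=4$}
It is natural to ask whether $K(n,d)=T(n,d)$ for all $n$ when $d$ is $3$ or $4$, in analogy with \cite{BMP}. Proposition~\ref{prop:birman} supplies the inductive step whenever $N$ divides $n$. The first open cases are $(13,3)$ and $(9,4)$, where the Hermitian form has real rank two.

\subsection*{Generators on four strands}
Theorem~\ref{thm:four} gives new elements of $K(4,d)$, but it does not determine the kernel. We do not know whether $K(4,d)$ is normally generated by elements that commute with a half twist.

\end{document}
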